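\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz-cd}
\usepackage[margin=2.2cm,a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Zl}{\widehat{\ZZ}_\ell}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSLp}{\PSL_2(\ZZ[\frac1p])}
\newcommand{\PSLm}{\PSL_2(\ZZ[\frac1m])}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\EG}{\underline{E}}
\newcommand{\BG}{\underline{B}}
\newcommand{\KO}{\mathbf{KO}}
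\newcommand{\KU}{\mathbf{KU}}
\newcommand{\ko}{\mathbf{ko}}
\newcommand{\ku}{\mathbf{ku}}
\newcommand{\hKO}{\widehat{KO}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calo}{\mathcal{O}}

\title[Scalar curvature and special linear groups]{Positive scalar curvature and the $KO$-homology of some special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Unstable Gromov-Lawson-Rosenberg Conjecture for a class of groups whose finite subgroups have periodic cohomology, allowing elements of even order and infinite centralisers. This strengthens a theorem of Hughes, and both dimension bounds in our statement are optimal. We also prove the conjecture for $\SL_3(\ZZ)$ and for all irreducible lattices in $\PSL_2(\RR)\times\PSL_2(\QQ_p)$. When $m$ has at most four prime factors, we show that it fails for $\PSLm$ exactly when there are four and all are congruent to $1$ modulo $3$. Finally, we compute the equivariant $KO$-homology of $\PSLp$ for every prime $p$, and the ranks of the equivariant $K$-homology of $\PSLm$ for every $m$.
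\end{abstract}
\maketitle

\section{Introduction}
The Dirac operator of a closed spin $n$-manifold $M$ with fundamental group $\Gamma$ has an index $\alpha(M)$ in $KO_n(C^*_r(\Gamma))$, the $K$-theory of the real reduced group $C^*$-algebra. Rosenberg \cite{Ros} showed that this index vanishes if $M$ has a metric of positive scalar curvature. We are concerned with the converse.

\begin{conjecture}[The Unstable Gromov-Lawson-Rosenberg Conjecture]
A closed connected spin manifold $M$ of dimension $n\geq5$ with fundamental group $\Gamma$ has a metric of positive scalar curvature if and only if $\alpha(M)=0$.
\end{conjecture}

We call this the GLR Conjecture for $\Gamma$. It holds for the trivial group \cite{St92}, finite groups with periodic cohomology \cite{BGS}, dihedral groups \cite{Mal}, the group $\ZZ_4\times\ZZ_4$ \cite{BGR}, and torsion-free groups of small dimension with injective assembly map \cite{JS}. Schick \cite{Sch} showed that it fails for $\ZZ^4\times\ZZ_3$, and further counterexamples appear in \cite{DSS,BV}.

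For infinite groups with torsion, the main positive results we know of concern Fuchsian groups \cite{DP}, certain crystallographic groups \cite{DL13,BV}, and a general class introduced by Hughes \cite{Hug}. All of them use two conditions:
\begin{enumerate}[leftmargin=2cm]
\item[(M)] Each non-trivial finite subgroup lies in exactly one maximal finite subgroup.
\item[(NM)] Non-trivial maximal finite subgroups are self-normalising.
\end{enumerate}
Hughes \cite[Theorem~1.7]{Hug} proves the GLR Conjecture assuming (M), (NM) and the Baum-Connes Conjecture, that all finite subgroups have \emph{odd order} and periodic cohomology, and that $\BG\Gamma=\EG\Gamma/\Gamma$ is finite of dimension at most $9$. He leaves open whether odd order is needed, and asks whether the conjecture holds for $\PSLp$ and for lattices in $\PSL_2(\RR)\times\PSL_2(\QQ_p)$.

Our main theorem removes the assumption of odd order and replaces (M) and (NM) by a weaker condition. Consider the following properties of a group $\Gamma$.
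\begin{enumerate}[leftmargin=2cm]
\item[(INJ)] The real assembly map $\mu_\RR\colon KO^\Gamma_*(\EG\Gamma)\to KO_*(C^*_r(\Gamma))$ is injective.
\item[(P)] Every finite subgroup has periodic cohomology.
\item[(C)] The centraliser of each element of prime order has the form $H\times W$, where $H$ is finite and $W$ has a finite classifying space of dimension at most $3$.
\end{enumerate}

\begin{thm}[Theorem~\ref{thm.main.body}]\label{thm.main}
Suppose that $\Gamma$ satisfies (INJ), (P) and (C), and that $\BG\Gamma$ is finite of dimension at most $9$. Then $\Gamma$ satisfies the GLR Conjecture.
\end{thm}

Under (M) and (NM) an element of prime order has finite centraliser, so Hughes' theorem is contained in the case $W=1$. Theorem~\ref{thm.main} becomes false if $3$ is replaced by $4$, or if $9$ is replaced by $10$ (Proposition~\ref{prop.sharp}). It answers Hughes' question for irreducible lattices.

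\begin{corollary}[Corollary~\ref{cor.lattice.body}]\label{cor.lattice}
For every prime $p$, the GLR Conjecture holds for each irreducible lattice in $\PSL_2(\RR)\times\PSL_2(\QQ_p)$, and in particular for $\PSLp$.
\end{corollary}

The idea is to work one prime at a time and to replace the vanishing of the index by a condition preserved by all stable maps. This lets us use transfers and stable splittings, which need not come from maps of group $C^*$-algebras. The method also applies to $\SL_3(\ZZ)$, whose equivariant $KO$-homology was computed in \cite{Hug}, although this group does not satisfy (P).

\begin{thm}[Theorem~\ref{thm.sl3.body}]\label{thm.sl3}
The GLR Conjecture holds for $\SL_3(\ZZ)$.
\end{thm}

For $\PSL_2$, inverting more primes eventually changes the answer.

\begin{thm}[Theorem~\ref{thm.pslm.body}]\label{thm.pslm}
Let $m$ be a product of $s\geq1$ distinct primes, exactly $r$ of which are congruent to $1$ modulo $3$, and let $\Gamma=\PSLm$.
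\begin{enumerate}[label=(\alph*)]
\item The GLR Conjecture holds for $\Gamma$ in every dimension $n\geq\max\{5,r+2,s-3\}$. In particular it holds in full if $r\leq3$ and $s\leq8$.
\item If $r=s\in\{4,5,6\}$, then it fails for $\Gamma$ in dimension $s+1$.
\end{enumerate}
\end{thm}

This decides the conjecture whenever $s\leq4$; for instance it fails for $m=7\cdot13\cdot19\cdot31$. The counterexamples in \cite{Sch,DSS,BV} are detected by minimal hypersurfaces dual to classes in $H^1(\Gamma;\ZZ)$. No finite index subgroup of $\PSLm$ has a non-zero class of this kind \cite{Se70}, and we use actions on trees instead.

Finally, we extend the computations for $\PSLp$ in \cite{Hug}. Put $k_2=\QQ(\sqrt{-1})$ and $k_3=\QQ(\sqrt{-3})$. For $\ell=2,3$ let $r_\ell$ and $i_\ell$ be the numbers of prime factors of $m$ which are split, respectively inert, in $k_\ell$, and let $a_\ell=2^{i_\ell}$. Let $g$ be the dimension of the space of weight two newforms for $\Gamma_0(m)$, and write $\TT^r$ for the $r$-torus.

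\begin{thm}[Theorem~\ref{thm.K.body}]\label{thm.K}
Let $m$ be a product of $s\geq1$ distinct primes and let $\Gamma=\PSLm$.
\begin{enumerate}[label=(\alph*)]
\item There are exact sequences
\[0\to K_n(\TT^{r_2})^{a_2}\oplus K_n(\TT^{r_3})^{2a_3}\to K^\Gamma_n(\EG\Gamma)\to K_n(\BG\Gamma)\to0.\]
The ranks of $K_0^\Gamma(\EG\Gamma)$ and $K_1^\Gamma(\EG\Gamma)$ are the sums of the coefficients in even, respectively odd, degrees of
\[1+t^2+2g\,t^{s+1}+a_2(1+t)^{r_2}+2a_3(1+t)^{r_3}.\]
\item If $m=p$ is prime then, with exponents as in Table~\ref{tab.KO},
\[KO^\Gamma_n(\EG\Gamma)\cong KO_n(*)^{c_0}\oplus KO_{n-1}(*)^{c_1}\oplus KO_{n-2}(*)^{c_2}\oplus K_n(*)^{u_0}\oplus K_{n-1}(*)^{u_1}.\]
\end{enumerate}
These groups are also the complex and real $K$-groups of $C^*_r(\Gamma)$.
\end{thm}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $c_0$ & $c_1$ & $c_2$ & $u_0$ & $u_1$\\ \hline\hline
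$p=2$ & $1$ & $0$ & $0$ & $3$ & $0$\\
$p=3$ & $2$ & $0$ & $0$ & $2$ & $0$\\
$p\equiv1\pmod{12}$ & $2$ & $1$ & $(p-7)/6$ & $1$ & $1$\\
$p\equiv5\pmod{12}$ & $2$ & $1$ & $(p+1)/6$ & $2$ & $0$\\
$p\equiv7\pmod{12}$ & $2$ & $0$ & $(p-7)/6$ & $2$ & $1$\\
$p\equiv11\pmod{12}$ & $2$ & $0$ & $(p+1)/6$ & $3$ & $0$\\ \hline
\end{tabular}
\caption{The equivariant $KO$-homology of $\PSLp$.}\label{tab.KO}
\end{table}

For $s=1$, part (a) recovers \cite[Theorem~1.5]{Hug}. The real groups are considered in \cite{Hug} only for $p\equiv11\pmod{12}$ and up to extensions, and part (b) corrects the answer given there (Remark~\ref{rem.correction}).

Section~\ref{sec.prelim} collects the results we quote. Theorem~\ref{thm.main} is proved in Section~\ref{sec.GLR} and Theorem~\ref{thm.sl3} in Section~\ref{sec.SL3}. Section~\ref{sec.comp} contains the computations for $\PSLm$, and Section~\ref{sec.counter} the counterexamples.

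\section{Preliminaries}\label{sec.prelim}
We write $\ZZ_q$ for the cyclic group of order $q$, $D_q$ for the dihedral group of order $2q$, and $\Zl$ for the $\ell$-adic integers. By $\PSL_2$ we mean $\SL_2/\{\pm1\}$. A space is \emph{finite of dimension at most $d$} if it is homotopy equivalent to a finite CW complex of dimension at most $d$. Pointed spaces are identified with their suspension spectra.

\subsection{The index and positive classes}
The index is the composite
\[\Omega_n^{\rm Spin}(B\Gamma)\xrightarrow{D}ko_n(B\Gamma)\to KO_n(B\Gamma)=KO^\Gamma_n(E\Gamma)\to KO_n^\Gamma(\EG\Gamma)\xrightarrow{\mu_\RR}KO_n(C_r^*(\Gamma)).\]
Write $A$ for the part starting at $ko_n(B\Gamma)$. A class in $ko_n(X)$ is \emph{positive} if it equals $D[N\to X]$ for a closed spin manifold $N$ of positive scalar curvature, possibly empty or disconnected. Positive classes form a subgroup $ko_n^+(X)$, natural in $X$. The product of a positive class with the class of any closed spin manifold is positive.

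\begin{thm}[Stolz, Jung; see \cite{St95,Fuh}]\label{thm.SJ}
A closed connected spin manifold $M$ of dimension $n\geq5$ with fundamental group $\Gamma$ has a metric of positive scalar curvature if and only if $D[M\to B\Gamma]$ is positive.
\end{thm}

\begin{thm}\label{thm.finite}
The GLR Conjecture holds for finite groups with periodic cohomology (Botvinnik, Gilkey and Stolz \cite{BGS}) and for finite dihedral groups (Joachim and Malhotra \cite[Chapter~4]{Mal}).
\end{thm}

The dihedral case is used only for $D_4$, in Section~\ref{sec.SL3}. Recall that a finite group has periodic cohomology exactly when its Sylow subgroups are cyclic or generalised quaternion.

Discrete subgroups of connected Lie groups satisfy (INJ), by Kasparov's dual Dirac construction \cite{Kas}, which works over $\RR$ as well as over $\CC$. For groups with the Haagerup property, the complex and real assembly maps are isomorphisms \cite{HK,BK}.

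\subsection{Completion at a prime}
Fix a prime $\ell$. For a spectrum $Y$ let $\hKO_n(Y)$ be the $n$th homotopy group of the $\ell$-completion of $\KO\wedge Y$, and put
\[\calk_n(Y)=\ker\big(\kappa\colon\pi_n(\ko\wedge Y)\otimes\Zl\to\hKO_n(Y)\big).\]
This group is functorial for maps of $\ell$-localised spectra. The functor $\hKO_*$ takes cofibre sequences to long exact sequences, and $\hKO_n(Y)=\pi_n(\KO\wedge Y)\otimes\Zl$ when $Y$ is finite. As for any $\ell$-complete spectrum, every homomorphism $\QQ\to\hKO_n(Y)$ is zero.

Let $P$ be a finite $\ell$-group. The $K$-theory spectrum of $\RR P$ is $\KO\vee\mathbf R_P$, where $\mathbf R_P$ has one summand $\KO$, $\KU$ or $\Sigma^4\KO$ for each non-trivial irreducible real representation. We need the homological form of the Atiyah-Segal completion theorem.

\begin{thm}[see \cite{Gre,BG}]\label{thm.AS}
The prime $\ell$ acts invertibly on the cofibre of the reduced assembly map $\KO\wedge BP\to\mathbf R_P$.
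\end{thm}

Indeed, the local cohomology theorem builds this cofibre from localisations at elements of the augmentation ideal of $RO(P)$, and these elements are nilpotent modulo $\ell$. Since $\KO\wedge BP$ is $\ell$-torsion, it follows that
\begin{equation}\label{eq.AS}
\KO\wedge BP\simeq\mathrm{fibre}\big(\mathbf R_P\to\mathbf R_P[\tfrac1\ell]\big),\qquad \hKO_j(BP)=\pi_j(\mathbf R_P)\otimes\Zl.
\end{equation}
In particular $\calk_j(BP)$ is the kernel of $A$ on the finite $\ell$-group $\widetilde{ko}_j(BP)$.

\subsection{The contribution of the finite subgroups}
For a proper $\Gamma$-CW complex $X$ define the spectrum
\[F_\Gamma(X)=\mathrm{fibre}\big((E\Gamma\times_\Gamma X)_+\to(X/\Gamma)_+\big),\]
and put $F(\Gamma)=F_\Gamma(\EG\Gamma)$. The functor $F_\Gamma$ preserves homotopy pushouts, takes disjoint unions to wedges, and is compatible with induction. We have $F_\Gamma(\Gamma/H)=BH$, so free cells contribute nothing. If $H$ is finite and $W$ is torsion-free, then $F(H\times W)=BH\wedge BW_+$.

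\section{The Unstable Gromov-Lawson-Rosenberg Conjecture}\label{sec.GLR}
\subsection{A reduction to stable homotopy theory}
For finite groups, the relation between vanishing of the index and divisibility is central to the work of Rosenberg and Stolz \cite{RS}. We begin with a version for infinite groups.

\begin{lemma}\label{lem.div}
If $x\in KO_n(B\Gamma)$ maps to zero in $KO^\Gamma_n(\EG\Gamma)$, then it maps to zero in $\hKO_n(B\Gamma_+)$ for every prime $\ell$.
\end{lemma}
\begin{proof}
Localise all groups at $\ell$. There is a cocompact subcomplex $X\subseteq\EG\Gamma$ such that $x$ comes from a class $x_0\in KO_n^\Gamma(X\times E\Gamma)$ which vanishes in $KO_n^\Gamma(X)$. Let $KO^*_\Gamma$ be the multiplicative cohomology theory on cocompact proper complexes defined by equivariant real vector bundles \cite{LO}. Twisting by bundles makes the $KO^\Gamma$-homology of any pair over $X$ a module over $KO^0_\Gamma(X)$, compatibly with induced maps and boundary maps.

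For a finite group $H$ let $e_H$ be the class function equal to $1$ on elements of $\ell$-power order and $0$ elsewhere. It is the image of Dress' idempotent in the $\ell$-local Burnside ring \cite{Dre}, so it is a $\ZZ_{(\ell)}$-linear combination of the representations $\RR[H/P]$ with $P$ an $\ell$-subgroup. The $e_H$ are compatible with restriction and conjugation. They therefore define an idempotent $\bar e\in E_2^{0,0}$ in the Atiyah-Hirzebruch spectral sequence for $KO^*_\Gamma(X)$. The Leibniz rule gives $(1-2\bar e)d_r\bar e=0$, and $(1-2\bar e)^2=1$, so $\bar e$ is a permanent cycle. The kernel of the edge map is nilpotent, so $\bar e$ lifts to an idempotent $e\in KO^0_\Gamma(X)$.

The element $1-e$ annihilates the homology of each free orbit over $X$. As it is idempotent, induction over cells shows that it annihilates $KO^\Gamma_*(X\times E\Gamma)$. Thus $ex_0=x_0$.

For $Y$ over $X$ let $h_*(Y)$ be the relative $KO^\Gamma$-homology of the projection $Y\times E\Gamma\to Y$. On $h_*(\Gamma/H)$, multiplication by $\RR[H/P]$ factors through $h_*(\Gamma/P)$ by Frobenius reciprocity. The latter is a rational vector space by Theorem~\ref{thm.AS}. Hence $e\,h_*(\Gamma/H)$ is a retract of a rational vector space, and the Five Lemma shows that $e\,h_*(X)$ is rational.

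Now $x_0=\partial y$ for some $y\in h_{n+1}(X)$, and so $x_0=\partial(ey)$. Thus $x$ lies in the image of a rational vector space, and it vanishes in $\hKO_n(B\Gamma_+)$.
\end{proof}

Fix $n\geq5$. We call a group $\Gamma$ \emph{good at $\ell$} if the image of $\calk_n(F(\Gamma))$ in $ko_n(B\Gamma)\otimes\Zl$ lies in $ko_n^+(B\Gamma)\otimes\Zl$. We say that subgroups $\Lambda_i\leq\Gamma$ \emph{dominate $\Gamma$ at $\ell$} if the map $\bigvee_iF(\Lambda_i)\to F(\Gamma)$ has a section after localising at $\ell$. For example, the transfer shows that $P\times W$ dominates $H\times W$ when $P$ is a Sylow $\ell$-subgroup of the finite group $H$ and $W$ is torsion-free.

The diagram chase in the next proof follows \cite{DP,Hug}, and the dimension estimate is that of \cite{JS}.

\begin{prop}\label{prop.reduction}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A group dominated at $\ell$ by subgroups which are good at $\ell$ is itself good at $\ell$.
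\item Suppose that $\Gamma$ satisfies (INJ) and is good at every prime, and that $\BG\Gamma$ is finite of dimension at most $n+4$. Then the GLR Conjecture holds for $\Gamma$ in dimension $n$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Apply the section to a class in $\calk_n(F(\Gamma))$. The result has finitely many non-zero components, and the $i$th lies in $\calk_n(F(\Lambda_i))$ by naturality. The claim follows because the maps $B\Lambda_i\to B\Gamma$ preserve positive classes.

(b) Let $\alpha(M)=0$ and put $x=D[M\to B\Gamma]$. Fix $\ell$ and consider the diagram with exact rows
\[\begin{tikzcd}[column sep=small]
ko_{n+1}(\BG\Gamma)\otimes\Zl\ar[r]\ar[d]&\pi_n(\ko\wedge F(\Gamma))\otimes\Zl\ar[r]\ar[d]&ko_n(B\Gamma)\otimes\Zl\ar[r]\ar[d]&ko_n(\BG\Gamma)\otimes\Zl\ar[d]\\
\hKO_{n+1}(\BG\Gamma_+)\ar[r]&\hKO_n(F(\Gamma))\ar[r]&\hKO_n(B\Gamma_+)\ar[r]&\hKO_n(\BG\Gamma_+).
\end{tikzcd}\]
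The homotopy of $\KO/\ko$ lies in degrees at most $-4$, so $\pi_{n+1}((\KO/\ko)\wedge\BG\Gamma_+)=0$. Since $\BG\Gamma$ is finite, the first vertical map is surjective and the last is injective.

By (INJ) and Lemma~\ref{lem.div} we have $\kappa(x\otimes1)=0$. Hence $x\otimes1$ lifts to a class $x'$ in the second group, and $\kappa(x')$ comes from $\hKO_{n+1}(\BG\Gamma_+)$. Correcting $x'$ by an element of the first group, we may assume $x'\in\calk_n(F(\Gamma))$. Thus $x\otimes1\in ko_n^+(B\Gamma)\otimes\Zl$. As this holds for all $\ell$, the class $x$ is positive, and Theorem~\ref{thm.SJ} applies.
\end{proof}

\subsection{Finite groups and products}
To handle infinite centralisers we need positive classes in dimensions below $5$. The pair of lens spaces in the next proof also appears in \cite{BGS}.

\begin{lemma}\label{lem.low}
Let $P$ be a cyclic or generalised quaternion $\ell$-group. Then $\calk_j(BP)$ consists of positive classes for $j\geq3$, and $\calk_2(BP)=0$. Moreover, $\calk_j(B\ZZ_2)=0$ for $j\leq2$, and $\calk_j(BD_4)$ consists of positive classes for $j\geq5$.
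\end{lemma}
\begin{proof}
$\mathbf{j\geq5:}$ The map $D\colon\widetilde\Omega_j^{\rm Spin}(BP)\to\widetilde{ko}_j(BP)$ is surjective. For $\ell=2$ this holds because $\mathbf{MSpin}\to\ko$ has a $2$-local section \cite{ABP}. For odd $\ell$, both reduced Atiyah-Hirzebruch spectral sequences are concentrated in odd total degree, and $D$ is onto on coefficients. By surgery, a class in $\calk_j(BP)$ is then represented by a connected manifold with fundamental group $P$ and vanishing index. It is positive by Theorem~\ref{thm.finite}. The same argument applies to $D_4$.

$\mathbf{j\leq2:}$ The generator $\gamma$ of $\widetilde{ko}_1(B\ZZ_2)=\ZZ_2$ has index $\eta\in\pi_1(\mathbf R_{\ZZ_2})=KO_1(*)$. Thus $A(\gamma)$ and $A(\eta\gamma)$ are non-zero. Since $H_2(P;\ZZ)=0$, a non-zero element of $\widetilde{ko}_2(BP)$ is represented by a non-zero element of $H_1(P;ko_1(*))$. Some homomorphism $P\to\ZZ_2$ sends it to $\eta\gamma$, so its index is non-zero.

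$\mathbf{j=3:}$ Choose a free linear action of $P$ on $S^3$ and put $N=S^3/P$. The space $BP$ is obtained from $N$ by attaching cells of dimension at least $4$. Poincar\'e duality therefore gives a surjection
\[KO^0(N)=ko^0(N)\cong ko_3(N)\to ko_3(BP).\]
Let $J\leq KO^0(N)$ be the preimage of the positive classes. Elements of $KO^0(N)$ are determined by their rank, $w_1$ and $w_2$. Changing the spin structure of $N$ by $a\in H^1(N;\FF_2)$ multiplies the fundamental class by the corresponding real line bundle $L_a$. So $J$ contains $1$ and every $L_a$. It remains to realise each class of $H^2(N;\FF_2)$ as $w_2$ of an element of $J$ with rank $0$ and $w_1=0$.

For odd $\ell$ there is nothing to do. If $P$ is generalised quaternion, then $H^2(N;\FF_2)=H^2(P;\FF_2)$ is spanned by products $ab$ of classes of degree one, and $L_{a+b}-L_a-L_b+1$ realises $ab$.

Suppose that $P\leq S^1$ is a cyclic $2$-group, and let $\chi$ be the standard character of $S^1$. Put $V=\chi\oplus\chi^3$ and $V'=\chi\oplus\chi$, and take $N=S(V)/P$ and $N'=S(V')/P$. Both $V$ and $V'$ are spin representations of $S^1$. The proper equivariant map $f\colon V'\to V$, $(z,w)\mapsto(z,w^3)$, pulls the $KO$-theory Thom class of $V$ back to $d$ times that of $V'$, for some $d\in RO(S^1)$. Restricting to the origin and complexifying gives
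\[d=\frac{\chi^{3/2}-\chi^{-3/2}}{\chi^{1/2}-\chi^{-1/2}}=\chi+1+\chi^{-1}.\]
So $d=1+\chi_\RR$, where $\chi_\RR$ is the underlying real representation. Dually, $f$ sends the fundamental class of $(V',V'\smallsetminus0)$ to $d$ times that of $(V,V\smallsetminus0)$. Taking boundaries and dividing by $P$ yields $f_*[N']=(1+\chi_\RR)\cap[N]$ in $KO_3(N)=ko_3(N)$. Hence $\chi_\RR-2\in J$, and its $w_2$ generates $H^2(N;\FF_2)$.

$\mathbf{j=4:}$ Since $H_4(P;\ZZ)=0$, the map $\widetilde{ko}_4(N)\to\widetilde{ko}_4(BP)$ is onto. The terms contributing to $\widetilde{ko}_4(N)$ are $H_3(N;ko_1(*))$ and $H_2(N;ko_2(*))$. They are generated by the $\eta$-multiples of $[N]$ and of the classes $(L_a-1)\cap[N]$. So $\widetilde{ko}_4(BP)=\eta\cdot ko_3(BP)$, which consists of positive classes.
\end{proof}

\begin{remark}
The obstacle to allowing even order in \cite[Remark~6.4]{Hug} is that \cite{BGS} only treats classes in the image of $D$. The first paragraph above shows that for a $2$-group this is no restriction.
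\end{remark}

\begin{lemma}\label{lem.bott}
Let $P$ be a cyclic or generalised quaternion $\ell$-group. If $t\in\widetilde{ko}_j(BP)$ vanishes in $KO_j(BP)$, then $t=\eta z$ for some $z\in\calk_{j-1}(BP)$.
\end{lemma}
\begin{proof}
The reduced integral homology of $P$ lies in odd degrees. So $\widetilde{ku}_*(BP)$ lies in odd degrees and injects into $K_*(BP)$. The cofibre sequence $\Sigma\ko\xrightarrow{\eta}\ko\to\ku$ now gives $t=\eta z$ for some $z$. If $\ell$ is odd then $t=0$, so assume $\ell=2$. We show that $A(z)=0$.

If $z$ has odd degree, this follows from $\eta A(z)=0$, because $\eta$ is injective on the odd homotopy groups of $\KO$, $\KU$ and $\Sigma^4\KO$.

If $z$ has even degree, the same cofibre sequence gives $z=\eta z'$, and $\eta^2z'$ vanishes in $KO_j(BP)$. Use \eqref{eq.AS} to split $\KO\wedge BP$ and $A$ according to the summands of $\mathbf R_P$. As $z'$ has odd degree, $A(z')$ can have a non-zero component only in a summand $\KO$ in degree $1$ modulo $8$, or in a summand $\Sigma^4\KO$ in degree $5$ modulo $8$. The corresponding summand of $\KO\wedge BP$ is $\KO\wedge B\ZZ_2$ or its fourfold suspension. Multiplication by $\eta^2$ from $\widetilde{KO}_1(B\ZZ_2)=\ZZ_2$ to $\widetilde{KO}_3(B\ZZ_2)$ is injective, since $\eta^2\gamma=4[\RR P^3]$ and $[\RR P^3]$ has order $8$. So these components of the image of $z'$ vanish. Hence $A(z')=0$ and $A(z)=0$.
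\end{proof}

Call a group $W$ \emph{$d$-split} if $BW$ is finite and $BW_+$ is stably a finite wedge of spheres and Moore spectra $S^i\cup_qe^{i+1}$, with all cells of dimension at most $d$. For example, $\ZZ^d$ is $d$-split.

\begin{prop}\label{prop.product}
Let $P$ be a cyclic or generalised quaternion $\ell$-group and let $W$ be $d$-split. If $n\geq d+2$, or if $P=\ZZ_2$, then $P\times W$ is good at $\ell$.
\end{prop}
\begin{proof}
A stable homotopy class $\theta$ of $BW_+$ is represented by a framed manifold. So if $z\in\widetilde{ko}_*(BP)$ is positive, then so is $z\times\theta$. We treat the summands of $F(P\times W)=BP\wedge BW_+$ separately. For a sphere we have $\calk_n(BP\wedge S^i)=\calk_{n-i}(BP)$, and Lemma~\ref{lem.low} applies.

Let $Q=S^i\cup_qe^{i+1}$, where we may assume that $q>1$ is a power of $\ell$, and let $x\in\calk_n(BP\wedge Q)$. The spectrum $\KO\wedge BP\wedge Q$ is already $\ell$-complete, so $x$ vanishes in periodic $KO$-homology. The same is then true of its image $t\in\widetilde{ko}_j(BP)$ under projection to the top cell, where $j=n-i-1$. Note that $j\geq2$ unless $P=\ZZ_2$.

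Suppose $t\neq0$. Then $j\geq3$ by Lemma~\ref{lem.low}. By Lemma~\ref{lem.bott} we have $\ell=2$ and $t=\eta z$ with $z\in\calk_{j-1}(BP)$, and $z$ is positive by Lemma~\ref{lem.low}. Since $q$ is even, some $\theta\in\pi_{i+2}(Q)$ projects to $\eta$ on the top cell. The class $z\times\theta$ is positive, lies in $\calk_n(BP\wedge Q)$, and projects to $t$. Subtracting it from $x$, we may assume $t=0$.

Now $x$ is the image of some $y\in\widetilde{ko}_{n-i}(BP)$ under the inclusion of the bottom cell. The element $\kappa(y)$ is torsion, and it is divisible by $q$ because $\kappa(x)=0$. By \eqref{eq.AS} it lies in a sum of copies of $\Zl$ and $\ZZ_2\otimes\Zl$, so it is zero. Thus $y\in\calk_{n-i}(BP)$ is positive, and so is $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}
The next lemma is a stable form of Brown's description of Farrell cohomology in rank one \cite[Chapter~X.7]{Bro}.

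\begin{lemma}\label{lem.central}
Suppose that every finite $\ell$-subgroup of $\Gamma$ is cyclic or generalised quaternion. Then $\Gamma$ is dominated at $\ell$ by the centralisers of its subgroups of order $\ell$.
\end{lemma}
\begin{proof}
Let $X=\EG\Gamma$ and $Y=\coprod_CX^C$, where $C$ runs over all subgroups of order $\ell$. The fibre of $Y\to X$ over a point with stabiliser $H$ is the set of subgroups of order $\ell$ in $H$.

If $\ell\nmid|H|$, this set is empty and $BH$ is $\ell$-locally trivial. Otherwise a Sylow $\ell$-subgroup $P$ of $H$ has a unique subgroup $C$ of order $\ell$, so the set is $H/N_H(C)$. The group $N_H(C)$ contains every $h\in H$ with $P\cap hPh^{-1}\neq1$. By the stable element theorem, $BN_H(C)\to BH$ is an $\ell$-local stable equivalence. Since $X^C$ is a model for $\EG N_\Gamma(C)$, induction over the cells of $X$ gives an $\ell$-local equivalence
\[\bigvee_{(C)}F(N_\Gamma(C))=F_\Gamma(Y)\to F(\Gamma),\]
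where $(C)$ runs over conjugacy classes.

Let $Z$ be the centraliser of $C$. The group $G=N_\Gamma(C)/Z$ has order dividing $\ell-1$, so orbits and homotopy orbits of $G$ agree $\ell$-locally. Hence $F(N_\Gamma(C))$ is $\ell$-locally the homotopy orbit spectrum $F(Z)_{hG}$, and the transfer provides a section of $F(Z)\to F(Z)_{hG}$.
\end{proof}

\begin{thm}\label{thm.dimn}
Let $n\geq5$, let $\Gamma$ satisfy (INJ) and (P), and let $\BG\Gamma$ be finite of dimension at most $n+4$. Suppose that the centraliser of each element of prime order $\ell$ has the form $H\times W$, with $H$ finite and $W$ a $d$-split group, where either $d\leq n-2$ or the Sylow $\ell$-subgroups of $H$ have order $2$. Then the GLR Conjecture holds for $\Gamma$ in dimension $n$.
\end{thm}
\begin{proof}
Fix $\ell$. Each centraliser $H\times W$ is dominated by $P\times W$, where $P$ is a Sylow $\ell$-subgroup of $H$, and $P\times W$ is good by Proposition~\ref{prop.product}. Lemma~\ref{lem.central} and Proposition~\ref{prop.reduction}(a) show that $\Gamma$ is good at $\ell$. Now apply Proposition~\ref{prop.reduction}(b).
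\end{proof}

\begin{thm}[Theorem~\ref{thm.main}]\label{thm.main.body}
Suppose that $\Gamma$ satisfies (INJ), (P) and (C), and that $\BG\Gamma$ is finite of dimension at most $9$. Then $\Gamma$ satisfies the GLR Conjecture.
\end{thm}
\begin{proof}
By Chang's classification \cite{Cha}, a finite spectrum with cells in dimensions $1$, $2$ and $3$ is a wedge of spheres, Moore spectra, and spectra on which $Sq^2\colon H^1\to H^3$ is non-zero. This operation vanishes in the cohomology of a space. So each group $W$ in (C) is $3$-split, and Theorem~\ref{thm.dimn} applies for every $n\geq5$.
\end{proof}

\subsection{Some examples}
We call a lattice in $\PSL_2(\RR)\times\PSL_2(\QQ_p)$ \emph{irreducible} if both of its projections are dense.

\begin{corollary}[Corollary~\ref{cor.lattice}]\label{cor.lattice.body}
Every irreducible lattice $\Gamma$ in $\PSL_2(\RR)\times\PSL_2(\QQ_p)$ satisfies the GLR Conjecture.
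\end{corollary}
\begin{proof}
The group $\Gamma$ acts properly on the product of the hyperbolic plane and the Bruhat-Tits tree. So it has the Haagerup property, and this product is a model for $\EG\Gamma$. The quotient of the tree is an edge, and the stabilisers are lattices in $\PSL_2(\RR)$. Hence $\BG\Gamma$ is finite of dimension at most $3$.

The intersection of $\Gamma$ with either factor is discrete and has dense normaliser, so it is trivial by simplicity. Thus both projections are injective. The first shows that finite subgroups are cyclic, and that the centraliser $Z$ of an element of prime order is abelian. Moreover, $Z$ is discrete in the product of a circle with the normaliser of a one-dimensional torus of $\PSL_2(\QQ_p)$. Such a torus is compact-by-cyclic, so $Z$ is virtually cyclic. Therefore $Z$ is finite or the product of a finite group with $\ZZ$, and Theorem~\ref{thm.main} applies.
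\end{proof}

The restriction on $2$-torsion can also be removed from the following examples of \cite[Section~6.2]{Hug}. For cocompact Fuchsian groups this confirms the original statement of \cite{DP}.

\begin{corollary}
The GLR Conjecture holds for finitely generated Fuchsian groups, finitely generated one-relator groups, fundamental groups of closed orientable $3$-manifolds, and Hilbert modular groups $\PSL_2(\calo_k)$ with $[k:\QQ]\leq5$.
\end{corollary}
\begin{proof}
These groups satisfy the Baum-Connes Conjecture, (M), (NM) and (P); see \cite{DP}, \cite[Section~6.2]{Hug} and the references there. In the first three cases $\BG\Gamma$ is finite of dimension at most $3$. In the last it is homotopy equivalent to a compact connected orbifold of dimension $2[k:\QQ]$ with non-empty boundary, which collapses to a complex of dimension at most $9$.
\end{proof}

\section{The conjecture for $\SL_3(\ZZ)$}\label{sec.SL3}
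\subsection{A classifying space for proper actions}
Let $\Gamma=\SL_3(\ZZ)$. Soul\'e \cite{Sou} constructed a cocompact $3$-dimensional model $X$ for $\EG\Gamma$ inside the symmetric space. Table~\ref{tab.cells} lists its orbits of cells with non-trivial stabiliser, in the notation of \cite{SG} and \cite[Table~2]{Hug}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c||c|c|c||c|c|}
\hline
Cell & Faces & Group & Cell & Faces & Group & Cell & Group\\ \hline\hline
$t_1$ & $e_1,e_2,e_4$ & $\ZZ_2$ & $e_1$ & $v_1,v_2$ & $\ZZ_2^2$ & $v_1$ & $\sym(4)$\\
$t_3$ & $e_6,e_7,e_8$ & $\ZZ_2^2$ & $e_2$ & $v_1,v_3$ & $D_3$ & $v_2$ & $D_6$\\
$t_4$ & $e_1,e_3,e_5,e_8$ & $\ZZ_2$ & $e_3$ & $v_1,v_5$ & $D_3$ & $v_3$ & $\sym(4)$\\
$t_5$ & $e_2,e_3,e_6,e_6,e_7$ & $\ZZ_2$ & $e_4$ & $v_2,v_3$ & $\ZZ_2$ & $v_4$ & $D_4$\\
&&& $e_5$ & $v_2,v_4$ & $\ZZ_2$ & $v_5$ & $\sym(4)$\\
&&& $e_6$ & $v_3,v_4$ & $\ZZ_2^2$ &&\\
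&&& $e_7$ & $v_3,v_5$ & $D_4$ &&\\
&&& $e_8$ & $v_4,v_5$ & $D_4$ &&\\ \hline
\end{tabular}
\caption{The singular set of $\EG\SL_3(\ZZ)$ and its stabilisers.}\label{tab.cells}
\end{table}

The reduction in the next proof goes back to Soul\'e, and a stable splitting of $B\SL_3(\ZZ)$ was found by Tezuka and Yagita \cite{TY}. We give the argument because we need a splitting through inclusions of subgroups.

\begin{prop}\label{prop.sl3}
At the prime $2$, the group $\SL_3(\ZZ)$ is dominated by two subgroups isomorphic to $D_4$.
\end{prop}
\begin{proof}
Localise at $2$. Starting with the singular set of $X$, remove in turn the pairs of orbits
\[(t_1,e_4),\quad(t_4,e_5),\quad(t_5,e_2),\quad(t_3,e_6),\quad(e_8,v_4),\quad(e_1,v_2).\]
At each stage the second cell occurs exactly once as a face of the first, and is a face of no other remaining cell. The inclusion of stabilisers is an equality, or $\ZZ_2\leq D_3$, or $\ZZ_2^2\leq D_6$. Each of these is a mod $2$ homology isomorphism, so the removals do not change $F_\Gamma$.

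The remaining orbits are $v_1,e_3,v_5,e_7,v_3$. Hence $F(\Gamma)$ is the homotopy pushout of
\[B\sym(4)\leftarrow BD_3\to B\Lambda,\qquad\text{where}\quad\Lambda=\sym(4)*_{D_4}\sym(4)\]
is the amalgam belonging to the edge $e_7$. The group $\sym(4)$ retracts onto $D_3$, so the left-hand map is split injective. It follows that $B\sym(4)\vee B\Lambda\to F(\Gamma)$ has a section. The transfer gives a section of $BD_4\to B\sym(4)$, and it remains to find one for $BD_4\to B\Lambda$.

We claim that the normal Klein four-subgroups of the two factors of $\Lambda$ are distinct. Otherwise both factors normalise one four-group $V\leq\Gamma$. The centraliser of $V$ preserves its three rational eigenlines and acts on each by $\pm1$, so $N_\Gamma(V)$ is finite and fixes a point of the symmetric space. But each factor is absolutely irreducible and so fixes exactly one point. The two ends of $e_7$ would then coincide, which proves the claim.

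An automorphism of $D_4$ which preserves each of its two four-subgroups is inner. So the claim identifies $\Lambda$ with the amalgam of the two maximal parabolic subgroups of $G=\GL_3(\FF_2)$ over a Borel subgroup. Thus $B\Lambda$ is the homotopy orbit space of $G$ acting on its Tits building. The reduced mod $2$ homology of the building is the Steinberg module, which is projective with zero coinvariants. Hence $B\Lambda\to BG$ is a $2$-local stable equivalence. Since $D_4$ is a Sylow $2$-subgroup of $G$, the transfer gives the required section.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.sl3}}
\begin{thm}[Theorem~\ref{thm.sl3}]\label{thm.sl3.body}
The GLR Conjecture holds for $\SL_3(\ZZ)$.
\end{thm}
\begin{proof}
Fix $n\geq5$. The group $\Gamma$ is discrete in $\SL_3(\RR)$, so it satisfies (INJ), and $\BG\Gamma$ is finite of dimension at most $3$. By Proposition~\ref{prop.reduction} it suffices to dominate $\Gamma$ by good subgroups at each prime. At $2$ this follows from Proposition~\ref{prop.sl3} and Lemma~\ref{lem.low}.

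By Table~\ref{tab.cells}, every non-trivial finite subgroup of odd order is isomorphic to $\ZZ_3$. Its centraliser embeds in the unit group of $\ZZ\times\ZZ[e^{2\pi i/3}]$ and so is finite. Lemma~\ref{lem.central} and Proposition~\ref{prop.product} with $W=1$ therefore deal with the odd primes.
\end{proof}

\section{Computations for $\PSLm$}\label{sec.comp}
\subsection{Preliminaries}
Let $m$ be a product of $s\geq1$ distinct primes and let $\Gamma=\PSLm$. Write $\calt=\prod_{q\mid m}\calt_q$ for the product of the Bruhat-Tits trees \cite{Trees}. The group $\Gamma$ acts properly on the product of $\calt$ with the hyperbolic plane. So this product is a model for $\EG\Gamma$, and $\Gamma$ has the Haagerup property.

A single $s$-cube is a strict fundamental domain for the action on $\calt$. For $d\mid m$, a face spanning the directions $q\mid d$ has stabiliser conjugate in $\mathrm{PGL}_2(\QQ)$ to $\Gamma_0(d)\leq\PSL_2(\ZZ)$. Thus $\BG\Gamma$ is the homotopy colimit, over the faces of the cube, of the open modular curves $Y_0(d)$. The two face maps $Y_0(dq)\to Y_0(d)$ are induced by $z\mapsto z$ and $z\mapsto qz$. Each $Y_0(d)$ is homotopy equivalent to a finite graph, so $\BG\Gamma$ is finite of dimension at most $s+1$.

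\begin{lemma}\label{lem.torsion}
Every non-trivial finite subgroup of $\Gamma$ has order $\ell=2$ or $3$. There are $a_\ell$ conjugacy classes of subgroups of order $\ell$. The normaliser of each equals its centraliser and is isomorphic to $\ZZ_\ell\times\ZZ^{r_\ell}$.
\end{lemma}
\begin{proof}
A non-trivial finite subgroup of $\PSL_2(\RR)$ is cyclic, and its normaliser is a circle. Rationality of traces leaves only the orders $2$ and $3$.

Let $R=\ZZ[\frac1m]$, let $\zeta\in k_\ell$ have order $4$ or $3$ respectively, and put $\calo=R[\zeta]$. This is a principal ideal domain. So the matrices over $R$ whose characteristic polynomial is the minimal polynomial of $\zeta$ form one $\GL_2(R)$-conjugacy class, with centraliser $\calo^\times$. The determinant restricts to the norm on $\calo^\times$. The group of norms is generated by the split and ramified primes dividing $m$ and the squares of the inert ones, so it has index $2^{1+i_\ell}$ in $R^\times$. Hence there are $2^{1+i_\ell}$ classes under $\SL_2(R)$.

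Each subgroup of order $\ell$ in $\Gamma$ corresponds to two such matrices. They are mutually inverse and are not conjugate in $\SL_2(\RR)$, so there are $2^{i_\ell}$ classes of subgroups. The centraliser is the group of norm one units of $\calo$ modulo $\pm1$, which is $\ZZ_\ell\times\ZZ^{r_\ell}$.
\end{proof}

The rational cohomology of $S$-arithmetic groups is described in general in \cite{BFG}. In our case there is a short direct calculation.

\begin{lemma}\label{lem.betti}
The Poincar\'e polynomial of $\BG\Gamma$ is $1+t^2+2g\,t^{s+1}$.
\end{lemma}
\begin{proof}
Use complex coefficients. The spectral sequence of the homotopy colimit has $E^1_{i,j}=\bigoplus H_j(Y_0(d))$, summed over the $i$-dimensional faces. The row $j=0$ is the chain complex of the cube and contributes $1$. For the row $j=1$ let $X_0(d)$ be the compactified curve, and consider the natural exact sequence
\[0\to H_2(X_0(d))\to H_2(X_0(d),Y_0(d))\to H_1(Y_0(d))\to H_1(X_0(d))\to0.\]
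The last map splits naturally, by the decomposition into cuspidal and Eisenstein parts.

The first terms form a tensor product, over $q\mid m$, of injective maps $\CC\to\CC^2$. This complex has homology $\CC$ in degree $0$. The second term has a basis indexed by the cusps, which form the set $\prod_{q\mid d}\{0,\infty\}$. The two face maps in the direction $q$ have ramification indices $(q,1)$ and $(1,q)$. So the second terms form a tensor product of isomorphisms $\CC^2\to\CC^2$, which is acyclic. The Eisenstein part of the row therefore has homology $\CC$ in degree $i=1$, and contributes $t^2$.

By Atkin-Lehner theory \cite{AL}, the dual of the cuspidal part is a sum of complexes, two for each newform of each level $d_0\mid m$. Up to a shift, each is a tensor product of isomorphisms $\CC^2\to\CC^2$ indexed by the primes dividing $m/d_0$. Only $d_0=m$ contributes, giving $\CC^{2g}$ in degree $i=s$. There is no room for further differentials.
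\end{proof}

\subsection{Computations}
Let $\KO^\Gamma(X)$ be the $\KO$-module spectrum with homotopy groups $KO_*^\Gamma(X)$ \cite{DL98,Joa}. For proper $X$, the augmentations of the finite stabilisers induce a map $\KO^\Gamma(X)\to\KO\wedge(X/\Gamma)_+$ which is an equivalence on free orbits. So its fibre depends only on the singular set. For $X=\EG\Gamma$, Lemma~\ref{lem.torsion} shows that the singular set is the disjoint union of the fixed sets of the subgroups of orders $2$ and $3$. We obtain a cofibre sequence
\begin{equation}\label{eq.cofibre}
(\KO\wedge\TT^{r_2}_+)^{\vee a_2}\vee(\KU\wedge\TT^{r_3}_+)^{\vee a_3}\to\KO^\Gamma(\EG\Gamma)\to\KO\wedge\BG\Gamma_+.
\end{equation}
In its complex analogue the first term is $(\KU\wedge\TT^{r_2}_+)^{\vee a_2}\vee(\KU\wedge\TT^{r_3}_+)^{\vee2a_3}$.

\begin{thm}[Theorem~\ref{thm.K}]\label{thm.K.body}
The groups $K^\Gamma_*(\EG\Gamma)$ are as described in Theorem~\ref{thm.K}(a). If $m=p$ is prime then, with exponents as in Table~\ref{tab.KO},
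\[\KO^\Gamma(\EG\Gamma)\simeq\KO^{\vee c_0}\vee(\Sigma\KO)^{\vee c_1}\vee(\Sigma^2\KO)^{\vee c_2}\vee\KU^{\vee u_0}\vee(\Sigma\KU)^{\vee u_1}.\]
\end{thm}
\begin{proof}
The map $K_*(B\Gamma)\to K_*(\BG\Gamma)$ is a rational isomorphism and factors through $K_*^\Gamma(\EG\Gamma)$. So the boundary map of the complex analogue of \eqref{eq.cofibre} has torsion image. Its target is torsion-free, so it vanishes. This gives the exact sequences, and Lemma~\ref{lem.betti} gives the ranks.

Let $m=p$. As observed in \cite{Hug}, the space $\BG\Gamma$ is the suspension of $Y_0(p)$, since $Y_0(1)$ is contractible. It is thus a wedge of $b=2g+1$ two-spheres, and $\KO\wedge\BG\Gamma_+$ is a free $\KO$-module. The boundary map of \eqref{eq.cofibre} is determined by its values on the generators, and it vanishes on the generator of degree $0$.

Compare \eqref{eq.cofibre} with the cofibre sequence defining $F(\Gamma)$. The values on the two-spheres are obtained by applying the assembly map to the image of
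\[\delta\colon\ZZ^b=H_2(\BG\Gamma)\to H_1(F(\Gamma))=\pi_1(F(\Gamma))=\ZZ_2^{a_2}\oplus\ZZ_3^{a_3}.\]
The assembly map kills the summands $\ZZ_3$. It sends the generator of each $\ZZ_2$ to $\eta$ on the bottom cell of the corresponding copy of $\KO\wedge\TT^{r_2}_+$.

The cokernel of $\delta$ is $H_1(\Gamma)$. Hence $\delta\otimes\FF_2$ has rank $a_2-\varepsilon$, where $\varepsilon=\dim H_1(\Gamma;\FF_2)$. The group $\Gamma$ is normally generated by its upper unitriangular matrices, so $H_1(\Gamma)$ is a quotient of $\ZZ[\frac1p]$. For odd $p$, the group $\Gamma$ maps onto $\SL_2(\FF_2)$ and hence onto $\ZZ_2$. So $\varepsilon=0$ for $p=2$ and $\varepsilon=1$ otherwise.

After integral changes of basis, $a_2-\varepsilon$ of the generators of degree $2$ are attached by $\eta$ to distinct copies of $\KO$, and the rest are attached trivially. The cofibre of $\eta\colon\Sigma\KO\to\KO$ is $\KU$. Since $r_\ell\leq1$, and $a_\ell=1$ when $r_\ell=1$, we obtain the stated splitting with
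\[c_0=1+\varepsilon,\quad c_1=r_2,\quad c_2=b-a_2+\varepsilon,\quad u_0=a_2+a_3-\varepsilon,\quad u_1=r_3.\]
In the order of the rows of Table~\ref{tab.KO}, the genus formula for $X_0(p)$ gives
\[b=1,\quad1,\quad\tfrac16(p-7),\quad\tfrac16(p+1),\quad\tfrac16(p-1),\quad\tfrac16(p+7),\]
and $(a_2,a_3)$ equals $(1,2)$, $(2,1)$, $(1,1)$, $(1,2)$, $(2,1)$, $(2,2)$. This yields the table. The statement about $C^*_r(\Gamma)$ follows from the Haagerup property.
\end{proof}

\begin{remark}\label{rem.correction}
For $p\equiv11\pmod{12}$ we find $KO_1(C^*_r(\Gamma))=\ZZ_2^2$, whereas the last theorem of \cite{Hug} gives a group of order $8$. The argument there treats the homotopy sequence of \eqref{eq.cofibre} as short exact. Its boundary map is non-zero, because the two conjugacy classes of involutions have the same image in $H_1(\Gamma)$.
\end{remark}

\section{Counterexamples}\label{sec.counter}
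\subsection{Descent along trees}
Let $H_n^+(G)\leq H_n(G;\ZZ)$ be the subgroup of classes represented by closed oriented manifolds of positive scalar curvature. By the Gauss-Bonnet theorem $H_2^+(G)=0$. We use the following consequence of Gromov's $\mu$-bubble method.

\begin{thm}[{\cite[Lemma~2.2 and Proposition~4.2]{CRZ}}]\label{thm.bubble}
Let $U$ be a complete connected oriented manifold of dimension $3\leq n\leq7$ with uniformly positive scalar curvature. Suppose that its space of ends is partitioned into two non-empty closed sets. Then some closed hypersurface $\Sigma$ separating these sets admits a metric of positive scalar curvature. Moreover, one may assume that each component of $\Sigma$ can be joined to both sets in $U\smallsetminus\Sigma$.
\end{thm}

Let $G$ act without inversions on a tree $T$, and let $e$ be an oriented edge. The exact sequence $0\to C_1(T)\to C_0(T)\to\ZZ\to0$ and projection to the orbit of $e$ define the Mayer-Vietoris boundary
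\[\partial_e\colon H_n(G)\to H_{n-1}(G;C_1(T))\to H_{n-1}(G_e).\]
When $G$ acts on a line by translations, the next lemma is the Schoen-Yau descent used in \cite{Sch}. The idea of finding the hypersurface in an infinite cover comes from work on incompressible hypersurfaces \cite{CLSZ,CRZ}.

\begin{lemma}\label{lem.descent}
For $3\leq n\leq7$ we have $\partial_e(H_n^+(G))\subseteq H_{n-1}^+(G_e)$.
\end{lemma}
\begin{proof}
Let $M\to BG$ be a closed oriented manifold of positive scalar curvature, with associated $G$-cover $\widetilde M$. Choose an equivariant map $\varphi\colon\widetilde M\to T$ transverse to the midpoint $o$ of $e$. Then $N=\varphi^{-1}(o)/G_e$ embeds in $M$ as a closed hypersurface, and it represents $\pm\partial_e[M]$. In the cover $\widetilde M/G_e$ it separates the preimages of the two halves of $T$. This cover is complete with uniformly positive scalar curvature.

Let $U=U_-\cup U_+$ be one of the finitely many components of the cover which meet $N$, divided along $N\cap U$. If $U_-$ or $U_+$ is compact, then $N\cap U$ is null-homologous. Otherwise $U_-$ and $U_+$ partition the ends of $U$, and Theorem~\ref{thm.bubble} provides a hypersurface $\Sigma$. It bounds the union of those components of $U\smallsetminus\Sigma$ which contain ends of $U_-$. This region agrees with $U_-$ outside a compact set, so $\Sigma$ is homologous to $N\cap U$. Summing over $U$ proves the lemma.
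\end{proof}

\subsection{Proof of Theorem~\ref{thm.pslm}}
\begin{thm}[Theorem~\ref{thm.pslm}]\label{thm.pslm.body}
Let $m$ be a product of $s\geq1$ distinct primes, exactly $r$ of which are congruent to $1$ modulo $3$, and let $\Gamma=\PSLm$.
\begin{enumerate}[label=(\alph*)]
\item The GLR Conjecture holds for $\Gamma$ in every dimension $n\geq\max\{5,r+2,s-3\}$.
\item If $r=s\in\{4,5,6\}$, then it fails for $\Gamma$ in dimension $s+1$.
\end{enumerate}
\end{thm}
\begin{proof}[Proof of (a)]
By Section~\ref{sec.comp}, the group $\Gamma$ satisfies (INJ) and (P), and $\BG\Gamma$ is finite of dimension at most $s+1\leq n+4$. The centralisers are $\ZZ_2\times\ZZ^{r_2}$ and $\ZZ_3\times\ZZ^{r_3}$, where $r_3=r\leq n-2$. So Theorem~\ref{thm.dimn} applies.
\end{proof}

\begin{proof}[Proof of (b)]
We place Schick's torus \cite{Sch} inside a centraliser and show that it is still obstructed in $\Gamma$.

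Let $\omega=e^{2\pi i/3}$ and identify $\ZZ^2$ with $\ZZ[\omega]$. Write $m=p_1\cdots p_s$ and $p_j=\pi_j\bar\pi_j$ with $\pi_j\in\ZZ[\omega]$, and put $\lambda_j=\pi_j/\bar\pi_j$. Multiplication by $\omega,\lambda_1,\dots,\lambda_s$ defines a subgroup $\Delta\cong\ZZ_3\times\ZZ^s$ of $\Gamma$.

Give $S^1$ the bounding spin structure and map it to $B\ZZ_3$ by $\omega$. Its bordism class has order $3$, so its index in $KO_1(\RR[\ZZ_3])=\ZZ_2$ is zero. Therefore the product $S^1\times\TT^s\to B\Delta\to B\Gamma$ has index zero. Since $\Gamma$ is finitely presented, surgery yields a bordant connected spin manifold $M$ with fundamental group $\Gamma$ and $\alpha(M)=0$. Its homology class $\xi\in H_{s+1}(\Gamma)$ is the image of $[\omega]\times[\TT^s]\in H_{s+1}(\Delta)$.

Let $v\in\calt$ be the vertex with stabiliser $\PSL_2(\ZZ)$, and let $e=e_1\times\dots\times e_s$ be the cube at $v$ with stabiliser $\Gamma_0(m)$. Let $G_j$ be the stabiliser in $\Gamma$ of the edges $e_1,\dots,e_j$. The actions of the groups $G_{j-1}$ on the trees $\calt_{p_j}$ give maps
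\[H_{s+1}(\Gamma)\xrightarrow{\partial_{e_1}}H_s(G_1)\to\dots\to H_2(G_{s-1})\xrightarrow{\partial_{e_s}}H_1(\Gamma_0(m)).\]
Call the composite $\partial$. If $M$ had positive scalar curvature, Lemma~\ref{lem.descent} would place the image of $\xi$ in $H_2^+(G_{s-1})=0$. So it suffices to show that $\partial\xi\neq0$.

The complex $C_*(\calt)$ is the tensor product of the chain complexes of the trees. Hence, up to sign, $\partial$ is the iterated connecting map
\[H_{s+1}(\Gamma)\to H_1(\Gamma;C_s(\calt))=H_1(\Gamma_0(m))\]
of the exact complex $C_*(\calt)\to\ZZ$. We evaluate it by naturality.

The splitting $\QQ(\omega)\otimes\QQ_{p_j}=\QQ_{p_j}\times\QQ_{p_j}$ determines a $\Delta$-invariant line in $\calt_{p_j}$ through the standard vertex. The eigenvalues of $\lambda_j$ have valuations $1$ and $-1$, so $\lambda_j$ translates this line by $2$. The eigenvalues of $\omega$ and of the other $\lambda_i$ are units, so these elements fix the line pointwise. The product of the $s$ lines is a flat $E$ containing $v$. The $\Delta$-orbits of its $s$-cubes are represented by the $2^s$ cubes $c$ of $E$ at $v$, each with stabiliser $\langle\omega\rangle$. The iterated connecting map of $C_*(E)\to\ZZ$ sends $[\omega]\times[\TT^s]$ to $\sum_c\pm[\omega]\cdot c$.

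The group $\PSL_2(\ZZ)$ is transitive on the set $\prod_j\mathbb P^1(\FF_{p_j})$ of $s$-cubes at $v$. Write $c=\gamma_ce$ with $\gamma_c\in\PSL_2(\ZZ)$. Then
\[\partial\xi=\sum_c\pm[\gamma_c^{-1}\omega\gamma_c]\in H_1(\Gamma_0(m)).\]
Suppose that $h\in\Gamma_0(m)$ conjugates $\gamma_c^{-1}\langle\omega\rangle\gamma_c$ to $\gamma_{c'}^{-1}\langle\omega\rangle\gamma_{c'}$. Then $\gamma_{c'}h\gamma_c^{-1}$ normalises $\langle\omega\rangle$ and takes $c$ to $c'$. But $\langle\omega\rangle$ is self-normalising in $\PSL_2(\ZZ)=\ZZ_2*\ZZ_3$ and fixes $c$, so $c=c'$. The $2^s$ subgroups $\gamma_c^{-1}\langle\omega\rangle\gamma_c$ are therefore pairwise non-conjugate in $\Gamma_0(m)$.

By the Kurosh subgroup theorem, $\Gamma_0(m)$ is a free product of cyclic groups, and these subgroups are conjugate to distinct free factors. So the terms of $\partial\xi$ generate distinct summands $\ZZ_3$ of $H_1(\Gamma_0(m))$, and $\partial\xi\neq0$.
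\end{proof}

\subsection{Sharpness of the bounds}
The second half of the following proof is the construction of Dwyer, Schick and Stolz \cite{DSS}, arranged to control the dimension.

\begin{prop}\label{prop.sharp}
Theorem~\ref{thm.main} becomes false if the bound $3$ in (C) is replaced by $4$, or if the bound $9$ is replaced by $10$.
\end{prop}
\begin{proof}
For the first claim take Schick's group $\ZZ_3\times\ZZ^4$, or the groups of Theorem~\ref{thm.pslm}(b) with $s=4$.

For the second, let $Y$ be the $7$-skeleton of a finite type model for $K(\ZZ_3,2)$, and let $\iota$ be the fundamental class. The class $\beta P^1\beta\iota$ is non-zero in $H^8(K(\ZZ_3,2);\FF_3)$. So $P^1\beta\iota$ evaluates non-trivially on some integral class, which lifts to $H_7(Y;\ZZ)$. In the $3$-local Atiyah-Hirzebruch spectral sequence, the differential
\[d_5\colon H_7(Y;KO_{-4}(*))\to H_2(Y;KO_0(*))=\ZZ_3\]
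satisfies $\langle\iota,d_5w\rangle=\pm\langle P^1\beta\iota,w\rangle$, so it is onto. Thus a generator $z$ of $\widetilde\Omega_2^{\rm Spin}(Y)=H_2(Y)=\ZZ_3$ vanishes in $KO_2(Y)$.

By \cite{Lea} there is a finite $7$-dimensional locally $\mathrm{CAT}(0)$ cube complex $B\pi$ with a homology equivalence to $Y$. We regard $z$ as a class on $B\pi$. The group $\pi\times\ZZ^3$ is torsion-free, has the Haagerup property, and has a finite classifying space of dimension $10$. By surgery, $z\times[\TT^3]$ is represented by a connected spin $5$-manifold with this fundamental group, and its index is zero. If it had positive scalar curvature, three applications of Lemma~\ref{lem.descent} would give $z\in H_2^+(\pi)=0$.
\end{proof}

Our arguments do not decide the following cases.

\begin{question}
Does the GLR Conjecture hold for $\GL_3(\ZZ)$, for $\SL_2(\ZZ[\frac1p])$, and for all reducible lattices in $\PSL_2(\RR)\times\PSL_2(\QQ_p)$? Does it fail for $\PSLm$ whenever at least four prime factors of $m$ are congruent to $1$ modulo $3$?
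\end{question}

\end{document}
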